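\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf #1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{obs}{Observation}

\begin{document}

\mainmatter

\title{Representative Families: A Short Proof of the Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\cal S$ be a family of weighted $p$-subsets of an $n$-element universe, and let $k\geq p$. A subfamily represents $\cal S$ if, for every set $Y$ of at most $k-p$ elements, it retains a best member of $\cal S$ disjoint from $Y$, whenever there is one. Shachnai and Zehavi, and independently Fomin et al., proved a tradeoff between the size of such a subfamily and the time needed to compute it. We give a short, self-contained proof of this tradeoff. The layered construction of separators in the earlier proofs is replaced by one explicit family, defined by low-degree polynomials and analyzed with the inequalities of Markov and Chebyshev. The proof also gives slightly more: neither the size nor the time spent per set depends on $n$.
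\end{abstract}

\section{Introduction}

Many parameterized algorithms build a solution of size $k$ by dynamic programming over partial solutions. Suppose that the partial solutions at some stage form a family $\cal S$ of $p$-subsets of a universe $E$, and that the remaining $q=k-p$ elements only have to avoid the chosen set. Then $\cal S$ can be replaced by any subfamily $\widehat{\cal S}$ with the following property: every set of at most $q$ elements that avoids a member of $\cal S$ also avoids a member of $\widehat{\cal S}$. Such a subfamily is said to {\em represent} $\cal S$ in the uniform matroid $U_{n,k}$, where $n=|E|$.

A theorem of Bollob\'as \cite{bollobas} shows that ${k\choose p}$ sets always suffice. An algorithm, however, pays both for the sets it keeps and for the time it spends selecting them, so it may gain by keeping more. Shachnai and Zehavi \cite[Theorem 1]{sz} made this precise. For any $c\geq 1$, they compute a representative family, also in the weighted setting, of size
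\begin{equation}\label{eq:szsize}
\frac{(ck)^k}{p^p(ck-p)^{k-p}}\,2^{o(k)}\log n
\end{equation}
in time
\begin{equation}\label{eq:sztime}
O\Big(|{\cal S}|\Big(\frac{ck}{ck-p}\Big)^{k-p}2^{o(k)}\log n+|{\cal S}|\log|{\cal S}|\Big).
\end{equation}
In this paper we give a simpler proof of their theorem.

\subsection{Prior Work}

The first algorithms for representative families are due to Monien \cite{monien} and Marx \cite{marx}. Fomin, Lokshtanov and Saurabh \cite{fls} proved the case $c=1$ of the above bounds. The general case was found in \cite{sz} and, independently, by Fomin, Lokshtanov, Panolan and Saurabh \cite{product,flps}; the version in \cite{flps} also removes $\log n$ from the size. See Table~\ref{tab:known}.

These proofs rest on a {\em separator}. This is a small family of sets such that, for all disjoint $X$ and $Y$ of sizes $p$ and $q$, some member contains $X$ and avoids $Y$. In addition, the members containing a given $X$ must be few and quick to list. In \cite{sz}, a separator is first shown to exist by a Chernoff bound, and is then found by a search over all families of subsets of the universe. This search takes doubly exponential time. To make it affordable, two lemmas of \cite{fls} are applied alternately, five times in all: one shrinks the universe using perfect hash families, and the other splits it into blocks. Four parameters are tracked through the resulting six separators. The proofs in \cite{product,flps} follow the same plan.

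Two more recent works use related tools. Burjons and Rossmanith \cite{br} construct universal sets from modulo functions and brute-force search. Nederlof \cite{nederlof} uses splitters to build a data structure that replaces representative families in many applications, but it does not select a subfamily of $\cal S$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
Reference & Size$\,/\,x^{-p}(1-x)^{-q}$ & Time$\,/\,|{\cal S}|(1-x)^{-q}$\\ \hline\hline
Fomin et al.~\cite{fls} ($c=1$) & $2^{o(k)}\log n$ & $2^{o(k)}\log n$\\ \hline
Shachnai and Zehavi~\cite{sz} & $2^{o(k)}\log n$ & $2^{o(k)}\log n$\\ \hline
Fomin et al.~\cite{flps} & $2^{o(k)}$ & $2^{o(k)}\log n$\\ \hline
{\bf This paper} & $2^{O(k^{2/3}\log k)}$ & $2^{O(k^{2/3}\log k)}$\\ \hline
\end{tabular}\smallskip
\caption{Lower-order factors in the tradeoff, where $x=p/(ck)$. The time that the earlier algorithms spend sorting by weight is omitted.}
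\label{tab:known}
\end{table}

\subsection{Our Results}

We prove the bounds (\ref{eq:szsize}) and (\ref{eq:sztime}) for all $c\geq 1$, with weights, by a deterministic algorithm (Theorem~\ref{thm:main}). The factors $\log n$ and the term $|{\cal S}|\log|{\cal S}|$ disappear, and the $o(k)$ in the exponent, which is $O(k/\log\log k)$ in \cite{sz}, becomes $O(k^{2/3}\log k)$. The proof consists of one lemma and one loop. It uses no Chernoff bound, no search for a separator, no ready-made hash families, and no composition of separators.

\myparagraph{Technical Contribution} The earlier proofs start from a small random family that works for {\em all} pairs $(X,Y)$ at once, which is why they need an exponential tail bound and a search. We fix {\em one} pair, cut it into small blocks, and ask only for a sample that works for these few blocks. Pairwise independence is enough for this, and the same sample can serve every block. The sample is then described by a seed of $o(k)$ bits, so the algorithm can try all seeds. It never has to recognize a good seed: when a seed places $X$ in too many sets, the algorithm just skips $X$ for that seed.

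The second idea is to process $\cal S$ in batches, each twice as large as the output. A batch involves only $2^{O(k\log k)}$ elements. These can be named by polynomials of degree $O(k)$, and hashing them amounts to evaluation at one point.

The individual tools are known. Keeping the best set inside each member of a separator is the method of \cite{fls}, and the bias $p/(ck)$ is that of \cite{sz,product}. Hashing to a small range and guessing a partition into intervals is the approach of Naor, Schulman and Srinivasan \cite{nss}. Limited independence from polynomials goes back to Joffe \cite{joffe}, and pairwise independent sampling to Chor and Goldreich \cite{cg}. Reusing randomness across blocks is familiar from hitting sets for rectangles \cite{llsz} and from hashing \cite{dr}. Batching is the merge-and-reduce technique \cite{bs,hm}. Our contribution is to combine them into a proof of the tradeoff that needs none of the earlier machinery.

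\myparagraph{Organization} Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} contains the entire proof. Section~\ref{sec:app} comments on the applications.

\section{Preliminaries}\label{sec:prelim}

The independent sets of the uniform matroid $U_{n,k}=(E,{\cal I})$ are the subsets of $E$ of size at most $k$. For this matroid, weighted representation reads as follows.

\begin{definition}\label{def:rep}
Let $\cal S$ be a family of $p$-subsets of $E$, where $p\leq k$, and let $w:{\cal S}\rightarrow\mathbb{R}$. A subfamily $\widehat{\cal S}\subseteq{\cal S}$ {\em max (min) represents} $\cal S$ if, whenever $X\in{\cal S}$ and $Y\subseteq E\setminus X$ with $|Y|\leq k-p$, some $\widehat X\in\widehat{\cal S}$ is disjoint from $Y$ and has $w(\widehat X)\geq w(X)$ $($respectively, $w(\widehat X)\leq w(X))$.
\end{definition}

Negating $w$ exchanges the two versions, so we treat only the first. The next observation is immediate from the definition.

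\begin{obs}\label{obs:replace}
Suppose that ${\cal R}$ max represents $\cal S$, that ${\cal B}\subseteq{\cal R}$, and that $\widehat{\cal B}$ max represents $\cal B$. Then $({\cal R}\setminus{\cal B})\cup\widehat{\cal B}$ max represents $\cal S$.
\end{obs}

\myparagraph{Notation} We write $q=k-p$, and take $0^0=1$. For a prime $Q$, the field $\F_Q$ is identified with $\{0,\ldots,Q-1\}$; an {\em interval} is a nonempty set of consecutive elements of it. Running times refer to the usual RAM model, in which comparing two elements or two weights takes constant time.

Apart from Bertrand's postulate and the inequalities of Markov and Chebyshev, we use two basic facts about polynomials over $\F_Q$. Distinct polynomials of degree less than $L$ agree at fewer than $L$ points. By interpolation, a uniformly random polynomial of degree less than $s$ takes independent, uniform values at any $s$ or fewer distinct points.

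\section{The Tradeoff via Polynomials}\label{sec:main}

The following theorem implies the bounds (\ref{eq:szsize}) and (\ref{eq:sztime}).

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $c\geq 1$, a uniform matroid $U_{n,k}=(E,{\cal I})$, a family $\cal S$ of $p$-subsets of $E$ with $p\leq k$, and $w:{\cal S}\rightarrow\mathbb{R}$, computes a subfamily that max (min) represents $\cal S$ and has size at most
\[
\frac{(ck)^k}{p^p(ck-p)^{k-p}}\,2^{O(k^{2/3}\log k)},
\quad\mbox{in time}\quad
O\Big(|{\cal S}|\Big(\frac{ck}{ck-p}\Big)^{k-p}2^{O(k^{2/3}\log k)}\Big).
\]
The hidden constants are absolute.
\end{theorem}

If $p=0$ or $p=k$, a single heaviest set represents $\cal S$. We therefore assume that $1\leq p<k$. We first define an explicit family of sets, then give the algorithm, and finally show that the family separates every pair $(X,Y)$.

\myparagraph{Some Definitions} We will use $t$ blocks of at most $s$ elements each, where $s=\lceil k^{1/3}\rceil\geq 2$ and $t=s^2$. Let $L=6t+k+1$, and let $Q$ be the smallest prime larger than $k^2L$. By Bertrand's postulate, $Q=O(k^3)$, and so $Q^t=2^{O(k^{2/3}\log k)}$.

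Let $x=p/(ck)$, and round it up to $y=\lceil xQ\rceil/Q$. Since $0<x\leq 1-1/k$, both $y$ and $1-y$ are at least $1/Q$. Call an element of $\F_Q$ {\em low} if it is smaller than $yQ$, and {\em high} otherwise. Thus, a random element is low with probability exactly $y$. Set
\[
C=Q^{2t}\,y^{-p}(1-y)^{-q},\qquad \Delta=Q^{3t}(1-y)^{-q},\qquad Z=\lfloor Q^{4t}C\rfloor .
\]

Let $W$ be the set of polynomials over $\F_Q$ of degree less than $L$. These will serve as names for the elements. A {\em seed} $\sigma$ consists of:
\begin{itemize}
\item a point $z\in\F_Q$, and a partition of $\F_Q$ into $t$ intervals $I_1,\ldots,I_t$, listed from left to right;
\item integers $d_1,\ldots,d_t\in\{1,\ldots,s+1\}$ such that $Q^{d_1+\cdots+d_t}\leq C$;
\item polynomials $g_0,\ldots,g_{s+1}$ over $\F_Q$, each of degree less than $s$.
\end{itemize}
A seed is specified by $1+(t-1)+t+s(s+2)\leq 4t$ field elements. Hence, there are at most $Q^{4t}$ seeds.

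Fix a seed $\sigma$. For a vector $u\in\F_Q^d$, where $d\leq s+1$, let
\[
f_u=g_0+u_1g_1+\cdots+u_dg_d .
\]
A {\em label} is a tuple $a=(a_1,\ldots,a_t)$ with $a_i\in\F_Q^{d_i}$; there are at most $C$ labels. The label $a$ defines the set
\[
F_{\sigma,a}=\bigcup_{i=1}^t\;\{e\in W:\ e(z)\in I_i\mbox{ and } f_{a_i}(e(z))\mbox{ is low}\}.
\]
For $X\subseteq W$, let $\chi_\sigma(X)=\{a: X\subseteq F_{\sigma,a}\}$, and let $X_i=\{e(z):e\in X\}\cap I_i$. Each interval constrains only its own coordinate of the label, so
\begin{equation}\label{eq:product}
\chi_\sigma(X)=\chi_1\times\cdots\times\chi_t,\quad\mbox{where }\ \chi_i=\{u\in\F_Q^{d_i}: f_u\mbox{ is low on all of }X_i\}.
\end{equation}

\myparagraph{The Algorithm} Algorithm \alg{BatchRep} repeatedly takes a batch of at most $2Z$ sets and keeps, for each seed and label, the heaviest set recorded under that label. A batch involves at most $2kZ\leq Q\cdot Q^{6t+k}=|W|$ elements. Thus, there are enough names for Step~\ref{step:name}, after which we regard the sets in the batch as subsets of $W$.

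\begin{algorithm}[!ht]
\caption{\alg{BatchRep}$(c,k,{\cal S},w)$}
\begin{algorithmic}[1]
\STATE ${\cal R}\Leftarrow{\cal S}$.
\WHILE{$|{\cal R}|>Z$}
  \STATE let ${\cal B}$ consist of any $\min\{|{\cal R}|,2Z\}$ sets of $\cal R$, and let $\widehat{\cal B}\Leftarrow\emptyset$.
  \STATE\label{step:name} give the elements of $\bigcup{\cal B}$ distinct names in $W$.
  \FORALL{seeds $\sigma$}
    \STATE let T be an empty table, indexed by the labels of $\sigma$.
    \FORALL{$X\in{\cal B}$ such that $|\chi_\sigma(X)|\leq\Delta$, and all $a\in\chi_\sigma(X)$}
      \STATE {\bf if} T$[a]$ is empty or $w(X)>w(\mathrm{T}[a])$ {\bf then} T$[a]\Leftarrow X$. {\bf end if}
    \ENDFOR
    \STATE add the sets stored in T to $\widehat{\cal B}$.
  \ENDFOR
  \STATE ${\cal R}\Leftarrow({\cal R}\setminus{\cal B})\cup\widehat{\cal B}$.
\ENDWHILE
\STATE return $\cal R$.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time} The analysis rests on the following lemma. Randomness appears only in its proof.

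\begin{lemma}\label{lem:sep}
Let $X,Y\subseteq W$ be disjoint, with $|X|=p$ and $|Y|\leq q$. Then there are a seed $\sigma$ and a label $a$ such that $X\subseteq F_{\sigma,a}$, $Y\cap F_{\sigma,a}=\emptyset$, and $|\chi_\sigma(X)|\leq\Delta$.
\end{lemma}

\begin{proof}
We choose the three parts of the seed in turn.

Any two members of $X\cup Y$ agree at fewer than $L$ points, and $k^2L<Q$. Hence, there is a point $z$ at which all of them take distinct values. There are at most $k\leq st$ such values, and $t\leq Q$, so we can cut $\F_Q$ into $t$ intervals that contain at most $s$ of the values each. Define $Y_i$ in the same way as $X_i$. Then $X_i\cap Y_i=\emptyset$, $|X_i|+|Y_i|\leq s$, $\sum_i|X_i|=p$ and $\sum_i|Y_i|\leq q$.

Call a polynomial {\em $i$-good} if it is low on all of $X_i$ and high on all of $Y_i$. A uniformly random polynomial of degree less than $s$ is $i$-good with probability
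\[
\rho_i=y^{|X_i|}(1-y)^{|Y_i|}\in[Q^{-s},1].
\]
Let $d_i$ be the integer for which $Q\leq Q^{d_i}\rho_i<Q^2$. Then $1\leq d_i\leq s+1$, and $Q^{d_1+\cdots+d_t}\leq Q^{2t}/\prod_i\rho_i\leq C$, as a seed requires.

Now choose $g_0,\ldots,g_{s+1}$ independently and uniformly at random, and fix $i$. The polynomials $f_u$, for $u\in\F_Q^{d_i}$, are uniform and pairwise independent. Indeed, for $u\neq v$, the difference $f_u-f_v$ is uniform and is determined by $g_1,\ldots,g_{d_i}$, while $f_u$ remains uniform given these polynomials, because of $g_0$. Consider two bad events.
\begin{enumerate}
\item {\em No $f_u$ is $i$-good.} The number of vectors $u$ for which $f_u$ is $i$-good has mean $\mu=Q^{d_i}\rho_i\geq Q$ and, by pairwise independence, variance at most $\mu$. By Chebyshev's inequality, it is zero with probability at most $1/\mu\leq 1/Q$.
\item $|\chi_i|>Q\cdot Q^{d_i}y^{|X_i|}$. The mean of $|\chi_i|$ is $Q^{d_i}y^{|X_i|}$. By Markov's inequality, this event has probability at most $1/Q$.
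\end{enumerate}
Since $2t<Q$, some choice of $g_0,\ldots,g_{s+1}$ avoids both events for every $i$. This completes the seed. For each $i$, pick $a_i$ such that $f_{a_i}$ is $i$-good. Then $F_{\sigma,a}$ contains $X$ and is disjoint from $Y$. Moreover, by (\ref{eq:product}),
\[
|\chi_\sigma(X)|\leq\prod_{i=1}^t Q\cdot Q^{d_i}y^{|X_i|}\leq Q^tC\,y^p=\Delta. \tag*{$\square$}
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
We first show that, in each iteration, $\widehat{\cal B}$ max represents $\cal B$. Let $X\in{\cal B}$, and let $Y\subseteq E\setminus X$ with $|Y|\leq q$. Elements outside $\bigcup{\cal B}$ belong to no set of $\cal B$, so we may assume that $Y\subseteq\bigcup{\cal B}$. Take $\sigma$ and $a$ from Lemma~\ref{lem:sep}. When this seed is processed, $X$ is not skipped, and $a\in\chi_\sigma(X)$. Hence, T$[a]$ ends up holding a set $\widehat X\subseteq F_{\sigma,a}$ with $w(\widehat X)\geq w(X)$, and this set is disjoint from $Y$. By Observation~\ref{obs:replace}, $\cal R$ max represents $\cal S$ throughout the execution.

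Each seed contributes at most $C$ sets, so $|\widehat{\cal B}|\leq Z$. Thus, an iteration either removes at least $Z$ sets from $\cal R$, or has ${\cal B}={\cal R}$ and is the last one. There are therefore at most $2|{\cal S}|/Z$ iterations (none if $|{\cal S}|\leq Z$), and the output has at most $Z$ sets.

Next, we bound the time of an iteration. Names, labels and the numbers $C,\Delta,Z$ have $k^{O(1)}$ bits, so we can ignore factors polynomial in $k$ for now. Step~\ref{step:name} is done by sorting, in time $Z$. For each seed, initializing and scanning T takes time $C\leq Z$. For each seed and each $X\in{\cal B}$, we compute the factors $\chi_i$ in (\ref{eq:product}) by trying all vectors $u$, in time $Q^{s+1}\leq\Delta$. Their sizes give $|\chi_\sigma(X)|$, and we list their product only if it has at most $\Delta$ members. An iteration thus takes time $Q^{4t}Z\Delta\,k^{O(1)}$, and the total time is $|{\cal S}|\,Q^{4t}\Delta\,k^{O(1)}$.

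It remains to undo the rounding. We have $y\geq x$. Also, $1-x\geq 1/k$ gives $1-y\geq(1-x)(1-k/Q)$, and hence $(1-y)^q\geq(1-x)^q(1-k^2/Q)\geq(1-x)^q/2$. Consequently,
\[
Z\leq 2Q^{6t}x^{-p}(1-x)^{-q}=2Q^{6t}\frac{(ck)^k}{p^p(ck-p)^{k-p}},
\qquad
\Delta\leq 2Q^{3t}\Big(\frac{ck}{ck-p}\Big)^{k-p}.
\]
Since $Q^t=2^{O(k^{2/3}\log k)}$, the theorem follows.\qed

\section{Known Applications}\label{sec:app}

The algorithms in \cite{sz} for {\sc $k$-Partial Cover}, {\sc $k$-Internal Out-Branching}, {\sc Long Directed Cycle}, {\sc Weighted $k$-Path} and {\sc Weighted $k$-Tree} use the tradeoff only through the bounds (\ref{eq:szsize}) and (\ref{eq:sztime}). They can therefore call \alg{BatchRep} with no other change, and the bases of their running times stay the same.

Theorem~\ref{thm:main} also yields the formulation in \cite{flps}, which asks for size $x^{-p}(1-x)^{-q}2^{o(k)}$ and time $O(|{\cal S}|(1-x)^{-q}2^{o(k)}\log n)$, for any $0<x<1$. If $x\leq p/k$, take $c=p/(xk)$. If $x>p/k$, take $c=1$, since both bounds are increasing in $x$ on $[p/k,1)$.

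\end{document}
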